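# Explicit near-isometric models for the hyperbolic distance of punctured spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugawa, Vuorinen and Zhang constructed a distance on a punctured sphere that is bi-Lipschitz equivalent to the hyperbolic distance, with constants depending on a cross-ratio invariant $Q$ of the punctures. We construct a distance whose bi-Lipschitz constant is arbitrarily close to 1, uniformly over all configurations. Its values are obtained by a finite computation whose length is bounded independently of the positions of the punctures. We also show that $k$ boundary points determine the hyperbolic metric of any plane domain at a given point up to a factor $1+O(1/k)$, and that this order is optimal. Finally, we find the sharp additive constants in the comparison of $Q$ with the reciprocal of a small systole.

## 1. Introduction

For a hyperbolic domain $\Omega\subset\widehat{\mathbb C}$, let $\lambda_\Omega$ and $h_\Omega$ be the hyperbolic density and distance, with curvature $-1$. Let $A\subset\widehat{\mathbb C}$ consist of $n\ge3$ points, and put $X=\widehat{\mathbb C}\setminus A$. Write $\operatorname{sys}X$ for the length of a shortest closed geodesic, and $M(X)=2\pi^2/\operatorname{sys}X$. For $n\ge4$, following [SVZ], put
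$$Q(A)=\max_{A=A_1\sqcup A_2}\ \min_{\substack{a\ne a'\in A_1\\ b\ne b'\in A_2}}\log^+\left|\frac{(a-b)(a'-b')}{(a-a')(b-b')}\right|,\tag{1.1}$$
where each $A_i$ has at least two points.

### Previous results

Sugawa and Zhang [SZ] constructed an explicit distance comparable with $h_X$, with constants depending on $X$. Sugawa, Vuorinen and Zhang [SVZ] proved two main results.

1. A distance built from a modified quasihyperbolic distance is comparable with $h_X$, with constants depending only on $Q(A)$.
2. $Q(A)\le M(X)$, and $Q(A)/M(X)\to1$ uniformly as $\operatorname{sys}X\to0$. Their argument in fact gives $M(X)-Q(A)\le3\pi$ for small systole.

Absolute constants are known for distances defined by minimizing an integral over all curves. One can integrate the Beardon–Pommerenke density [BP] or its variants [HMM, HK]. One can also integrate the Gardiner–Lakic density [GL], the supremum of the densities of thrice-punctured spheres with punctures on $\partial\Omega$. For the latter, Sugawa and Vuorinen [SV] obtained the constant $10.33$. Betsakos [Be] showed that the best constant lies between $3.25$ and $8.27$.

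Recent algorithms for distances on hyperbolic surfaces [DGP, KW] take an already uniformized surface as input. Here the input is only the set $A$.

### New results

An *elementary operation* is an exact arithmetic operation, comparison, integer part, square root, exponential or logarithm.

**Theorem 1.** *Normalize $A$ so that $\infty\in A$, and let $0<\varepsilon\le1/10$. The function $d_\varepsilon$ defined in (4.4) is a distance function on $X$, and*
$$e^{-3\varepsilon}h_X(z,w)\le d_\varepsilon(z,w)\le e^{3\varepsilon}h_X(z,w)\qquad(z,w\in X).$$
*Each value $d_\varepsilon(z,w)$ is the length of a shortest path in an explicit weighted graph with at most $Cn^3\varepsilon^{-6}$ vertices. It can be computed exactly from $A,z,w$ in at most $(n/\varepsilon)^C$ elementary operations. Here $C$ is an absolute constant.*

Thus neither the distortion nor the bound on the cost depends on $Q(A)$, and no minimization over curves is needed. I have not tried to make the operation count small.

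The second theorem gives Möbius invariant approximations in every hyperbolic domain. For $k\ge3$ put
$$\lambda_{\Omega,k}=\sup\{\lambda_{\widehat{\mathbb C}\setminus B}: B\subset\partial\Omega,\ 3\le|B|\le k\},$$
and let $h_{\Omega,k}$ be the associated length distance in $\Omega$. The case $k=3$ is that of Gardiner and Lakic.

**Theorem 2.** *Let $\Omega$ be a hyperbolic domain and let $k\ge3$.*

*(a) For each $z\in\Omega$ there is $B\subset\partial\Omega$ with $3\le|B|\le k$ such that $Y=\widehat{\mathbb C}\setminus B$ satisfies*
$$\lambda_\Omega(z)\le e^{6/(k-1)}\lambda_Y(z),\qquad \tanh\frac{h_\Omega(z,w)}2\le e^{12/(k-1)}\tanh\frac{h_Y(z,w)}2\quad\text{for all }w\in\Omega.$$
*In particular, $h_{\Omega,k}\le h_\Omega\le e^{6/(k-1)}h_{\Omega,k}$.*

*(b) If $\Omega$ is simply connected, then*
$$\lambda_\Omega/\lambda_{\Omega,k}\ge\sqrt{k/(k-2)}\ge e^{1/(k-1)}.$$
*Moreover, if $h_X\le C_kh_{X,k}$ for all punctured spheres $X$, then $C_k\ge\sqrt{k/(k-2)}$.*

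The third theorem sharpens the second result of [SVZ].

**Theorem 3.** *For every $\eta>0$ there is $\ell_0>0$, independent of $n$ and $A$, such that $\operatorname{sys}X\le\ell_0$ implies*
$$\log4-\eta\ \le\ M(X)-Q(A)\ \le\ \log256+\eta.$$
*Both $\log4$ and $\log256$ are best possible.*

Section 3 uses Koebe's classical square-root iteration. The proof of Theorem 2(a) is modelled on Ostrowski's analysis of that iteration; see [Hen] for both. The use of a net, with thin parts treated separately, is a standard idea; compare [KW].

## 2. Preliminaries

We use the following known facts. Put $\kappa=4.4$.

**Hempel's inequality** [Hem]. If $\Omega\subset\mathbb C\setminus\{a,b\}$ with $a\ne b$, then
$$|z-a|\,\lambda_\Omega(z)\ge\Big(\kappa+\Big|\log\Big|\frac{z-a}{b-a}\Big|\Big|\Big)^{-1}.\tag{2.1}$$
The sharp constant is $\Gamma(1/4)^4/(4\pi^2)=4.376\ldots$

**Osgood's inequality** [O]. In every hyperbolic domain $\Omega\subset\mathbb C$,
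$$|\nabla\log\lambda_\Omega(z)|\le2/\operatorname{dist}(z,\partial\Omega).\tag{2.2}$$

**Localization.** If $z\in\Omega'\subset\Omega$ and $h_\Omega(z,\Omega\setminus\Omega')\ge D$, then
$$\lambda_{\Omega'}(z)\le\coth(D/2)\,\lambda_\Omega(z).\tag{2.3}$$
Indeed, a universal covering $(\mathbb D,0)\to(\Omega,z)$ maps $\{|\zeta|<\tanh(D/2)\}$ into $\Omega'$.

**Comparison principle.** Let $\lambda_1,\lambda_2$ be densities of curvature $-1$ on a bounded domain. If $\liminf\lambda_1/\lambda_2\ge1$ at the boundary, then $\lambda_1\ge\lambda_2$.

Let $\Omega\subset\mathbb C$ be hyperbolic and let $z\in\Omega$. Choose a nearest boundary point $a=a(z)$, and put
$$\delta(z)=|z-a|,\qquad \beta(z)=\min_{b\in\partial\Omega\setminus\{a,\infty\}}\Big|\log\Big|\frac{z-a}{b-a}\Big|\Big|.$$
For a punctured sphere we fix an ordering of the punctures and use it to break ties.

The disc $\{|x-z|<\delta\}$ and the annulus $\{e^{-\beta}\delta<|x-a|<e^\beta\delta\}$ lie in $\Omega$. Hence $\delta\lambda_\Omega\le\min\{2,\pi/(2\beta)\}$. Since $2\kappa+\pi/2<10.4$, this and (2.1) give the estimate of [BP, SV]:
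$$\frac1{\kappa+\beta}\le\delta\lambda_\Omega\le\frac{10.4}{\kappa+\beta}.\tag{2.4}$$

For $L>0$ and $c\ge0$ put
$$\sigma_c(t)=\frac{\pi/(L+2c)}{\sin\big(\pi(t+c)/(L+2c)\big)}.\tag{2.5}$$
The annulus $\{-c<\log|z|<L+c\}$ has hyperbolic density $\sigma_c(\log|z|)/|z|$.

Until the end of Section 4 we assume $\infty\in A$, and we write $A'=A\setminus\{\infty\}$, $\lambda=\lambda_X$, $h=h_X$. A *gap* is a maximal annulus
$$R=\{r_1<|x-a|<r_2\}\subset X$$
with a given centre $a\in A'$. We allow $r_1=0$ or $r_2=\infty$; these cannot both occur. The *depth* of $x\in R$ is
$$\beta_R(x)=\min\{\log(|x-a|/r_1),\ \log(r_2/|x-a|)\}.$$
Each boundary circle of $R$ contains a puncture, so (2.1) gives
$$|x-a|\,\lambda(x)\ge1/(\kappa+\beta_R(x)).\tag{2.6}$$

**Lemma 4.** *In a gap $R$ we have $\lambda\le\lambda_R\le(1+7/\beta_R)\lambda$.*

*Proof.* The first inequality is domain monotonicity. Put $L=\log(r_2/r_1)$. If $L=\infty$, then $|x-a|\lambda_R=1/\beta_R$, and (2.6) gives the second.

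Let $L<\infty$ and $t=\log(|x-a|/r_1)$. We have $\sigma_7(0)=\sigma_7(L)\le\pi/14<1/\kappa$. By (2.6) and the comparison principle, $|x-a|\lambda\ge\sigma_7(t)$ in $R$. By symmetry assume $t\le L/2$. Then $(t+7)/(L+14)\ge t/L$. Since $(\sin y)/y$ decreases on $(0,\pi)$, we get $\sigma_0(t)/\sigma_7(t)\le(t+7)/t$. ∎

## 3. Evaluating the density

Fix $0<\varepsilon\le1/10$. We define a number $\rho(v)$ for each $v\in X$. Write $a=a(v)$, $\delta=\delta(v)$ and $\beta=\beta(v)$.

If $\beta\ge7/\varepsilon$, put $\rho(v)=\lambda_R(v)$, where $R$ is the gap with centre $a$ that contains $v$.

If $\beta<7/\varepsilon$, put
$$S=2\delta e^{2(\kappa+\beta)/\varepsilon},\qquad E_0=\{(b-v)/S:b\in A'\}\cap\mathbb D.$$
Given $E_j$, choose $p_j\in E_j$ of least modulus and write $|p_j|=e^{-t_j}$. If $t_j\le\varepsilon$, stop and put $J=j$. Otherwise put
$$c_j=\frac1{\cosh(t_j/2)},\qquad f_j(\zeta)=\frac{p_j}{|p_j|}\,\frac{\zeta(c_j-\zeta)}{1-c_j\zeta},\qquad E_{j+1}=f_j^{-1}(E_j).$$
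Finally, set
$$\rho(v)=\frac2S\prod_{j<J}\cosh(t_j/2).$$

**Lemma 5.** *We have $e^{-\varepsilon}\lambda\le\rho\le e^\varepsilon\lambda$. Each value of $\rho$ can be computed in $(n/\varepsilon)^{O(1)}$ elementary operations.*

*Proof.* For $\beta\ge7/\varepsilon$ this follows from Lemma 4. Assume $\beta<7/\varepsilon$, and let $X'=X\cap\{|x-v|<S\}$.

With $\tau=\log(|x-a|/\delta)$, inequality (2.1) gives $|x-a|\lambda(x)\ge1/(\kappa+\beta+|\tau|)$. A path from $v$ that leaves $X'$ reaches $\tau=2(\kappa+\beta)/\varepsilon$. Its hyperbolic length is therefore at least $\log(1+2/\varepsilon)$. By (2.3),
$$\lambda(v)\le\lambda_{X'}(v)\le(1+\varepsilon)\lambda(v).\tag{3.1}$$

Put $G_j=\log(\lambda_{\mathbb D\setminus E_j}(0)/2)$. Domain monotonicity gives $0\le G_j\le t_j$. The map $f_j$ is a Blaschke product of degree two. Its only critical point in $\mathbb D$ is $e^{-t_j/2}$, with critical value $p_j$. Hence $f_j:\mathbb D\setminus E_{j+1}\to\mathbb D\setminus E_j$ is a covering. Since $f_j(0)=0$ and $|f_j'(0)|=c_j$,
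$$G_{j+1}=G_j-\log\cosh(t_j/2).$$
Each step lowers $G_j$ by at least $\varepsilon^2/10$, and $G_0\le t_0=\log(S/\delta)=O(\varepsilon^{-2})$. So the process stops, with $J=O(\varepsilon^{-4})$. Moreover,
$$\lambda_{X'}(v)=(2/S)e^{G_0}=\rho(v)e^{G_J},\qquad0\le G_J\le\varepsilon.$$
Together with (3.1), this proves the inequalities.

It remains to bound the cost of a step. The two preimages of $q\in\mathbb D$ under $f_j$ are the roots of a quadratic equation. They lie in $\mathbb D$, and the product of their moduli is $|q|$. Thus points of modulus at least $e^{-\varepsilon}$ may be discarded without affecting the result; we stop when no point remains. Also, $\sum_{q\in E_j}\log(1/|q|)$ does not increase with $j$. Hence at most $nt_0/\varepsilon$ points are retained at each step. ∎

## 4. Proof of Theorem 1

Put
$$r=\varepsilon/80,\qquad N=\lceil10^5\varepsilon^{-2}\rceil.$$

### 4.1. Logarithmic charts and a net

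For $v\in X$ put
$$\mu(v)=\max\{\beta(v),\log2\},\qquad\psi_v(\zeta)=a(v)+(v-a(v))e^\zeta.$$
The map $\psi_v$ sends $\{|\zeta|<\mu\}$ into $X$. For $|\zeta|<\beta$ this follows from the definition of $\beta$, and for $|\zeta|<\log2$ it follows from $|e^\zeta-1|<1$. We also have
$$\kappa+\beta\le8\mu,\qquad\text{and hence}\qquad\delta\lambda\ge1/(8\mu).\tag{4.1}$$

Let $V$ be the set of those points
$$v(a,b,j,l)=a+(b-a)\exp\big(\sinh(j/N)+2\pi il/N\big)$$
that lie in $X$. Here $a\ne b\in A'$, $j\in\mathbb Z$ and $l\in\{0,\dots,N-1\}$. For $x\in X$ put
$$F_{ab}(x)=\operatorname{arsinh}\log\Big|\frac{x-a}{b-a}\Big|.$$
Let $V(x)$ consist of the points $v(a,b,j,l)\in V$ with $|j/N-F_{ab}(x)|\le5$. It has at most $11n^2N^2$ elements.

**Lemma 6.** *Every $x\in X$ is within hyperbolic distance $20/N$ of a point of $V$. Every $v\in V$ with $h(x,v)\le1$ belongs to $V(x)$.*

*Proof.* Take $a=a(x)$ and a point $b$ attaining $\beta=\beta(x)$. Then $x=a+(b-a)e^{t+i\theta}$ with $|t|=\beta$. Choose $j/N$ between $0$ and $\operatorname{arsinh}t$, within $1/N$ of the latter. Then $|\sinh(j/N)-t|\le(1+\beta)/N$. For a suitable $l$ we get $v(a,b,j,l)=\psi_x(\zeta)$ with
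$$|\zeta|\le(1+\pi+\beta)/N\le8\mu(x)/N.$$
This point lies in $X$. By the Schwarz–Pick lemma, its distance from $x$ is at most $2\operatorname{artanh}(8/N)\le20/N$.

By (2.1), $|\nabla F_{ab}|\le\sqrt{\kappa^2+1}\,\lambda\le5\lambda$. This proves the second assertion. ∎

### 4.2. A distance that is accurate at small scales

Let $v\in V$ and $a=a(v)$. The flat density $\omega_v(x)=\rho(v)\delta(v)/|x-a|$ on $\mathbb C\setminus\{a\}$ has length distance
$$p_v(x,y)=\rho(v)\delta(v)\Big|\operatorname{Log}\frac{x-a}{y-a}\Big|,$$
where $\operatorname{Log}$ is the principal logarithm. Let $U_v=\{x:p_v(x,v)<4r\}$.

By Lemma 5 and (4.1), each point of $\overline{U_v}$ equals $\psi_v(\zeta)$ for some $\zeta$ with
$$|\zeta|\le32re^\varepsilon\mu(v)\le0.45\,\varepsilon\mu(v).$$
In particular $\overline{U_v}\subset X$. Since $\psi_v$ is a covering of $\mathbb C\setminus\{a\}$, the function $\Lambda(\zeta)=|\psi_v(\zeta)-a|\,\lambda(\psi_v(\zeta))$ is the hyperbolic density of the domain $\psi_v^{-1}(X)$. Integrating (2.2), we get for these $\zeta$
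$$|\log(\Lambda(\zeta)/\Lambda(0))|\le-2\log(1-0.45\,\varepsilon)\le\varepsilon.$$
Therefore
$$e^{-2\varepsilon}\lambda\le\omega_v\le e^{2\varepsilon}\lambda\quad\text{on }U_v.\tag{4.2}$$

For $x,y\in X$ define
$$\chi_v(x)=\max\{4r-p_v(x,v),0\},\qquad m_v(x,y)=\min\{p_v(x,y),\ \chi_v(x)+\chi_v(y)\},$$
$$m(x,y)=\max_{v\in V}m_v(x,y).$$
If $\chi_v(x)>0$, then $h(x,v)<1$ by (4.2). So only the finitely many $v\in V(x)\cup V(y)$ contribute to the maximum.

**Lemma 7.** *The function $m$ is symmetric and satisfies the triangle inequality. Moreover:*

*(i) $m\le e^{2\varepsilon}h$.*

*(ii) For each $x\in X$ there is $v\in V$ with $m(x,v)\le\varepsilon r/5$.*

*(iii) If $m(x,y)\le3r$, then $h(x,y)\le e^{2\varepsilon}m(x,y)$.*

*Proof.* The function $\chi_v$ is nonnegative and 1-Lipschitz for $p_v$. So each $m_v$ is a pseudodistance, and hence so is $m$.

(i) Take a shortest hyperbolic geodesic from $x$ to $y$. If it lies in $U_v$, then $p_v(x,y)\le e^{2\varepsilon}h(x,y)$ by (4.2). Otherwise its initial and final arcs in $U_v$, which may be empty, are disjoint. Their $\omega_v$-lengths are at least $\chi_v(x)$ and $\chi_v(y)$. Thus $\chi_v(x)+\chi_v(y)\le e^{2\varepsilon}h(x,y)$.

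(ii) This follows from (i) and Lemma 6.

(iii) Choose $v$ for $x$ as in (ii). Since $\chi_v(v)=4r$, we have $p_v(x,v)=m_v(x,v)<r$. Hence $\chi_v(x)>3r$, which forces $p_v(x,y)=m_v(x,y)\le3r$. A shortest $p_v$-path from $x$ to $y$ therefore lies in $U_v$. Now apply (4.2). ∎

### 4.3. The global distance

Call a gap $R=\{r_1<|x-a|<r_2\}$ *marked* if $a$ is the first puncture, in our ordering, in the inner disc $\{|x-a|\le r_1\}$. The *tube* of a marked gap is $T_R=\{x\in R:\beta_R(x)>N\}$.

Distinct marked gaps have disjoint tubes. Indeed, if $x\in T_R$, then the punctures in the inner disc of $R$ are exactly those within Euclidean distance $2\delta(x)$ of $x$. So $x$ determines the centre $a$, and hence $R$.

Make $V$ into a weighted graph with two kinds of edges.

- If $m(u,v)\le3r$, join $u$ and $v$ by a *short edge* of weight $m(u,v)$.
- If $u$ and $v$ lie in the same tube $T_R$, join them by a *long edge* of weight $e^{-3\varepsilon}h_R(u,v)$.

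The distance $h_R$ is elementary. Let $\theta\in[0,\pi]$ be the angle between $u-a$ and $v-a$. If $L=\log(r_2/r_1)$ is finite, put $\phi_x=(\pi/L)\log(|x-a|/r_1)$. Then
$$\cosh h_R(u,v)=\frac{\cosh(\pi\theta/L)-\cos\phi_u\cos\phi_v}{\sin\phi_u\sin\phi_v}.$$
If $L=\infty$, then
$$\cosh h_R(u,v)=\frac{\theta^2+\beta_R(u)^2+\beta_R(v)^2}{2\beta_R(u)\beta_R(v)}.$$

Let $d_V$ be the path distance in this graph. For $x,y\in X$ define
$$\ell(x,y)=\begin{cases}(1+\varepsilon)\,m(x,y)&\text{if }m(x,y)\le r,\\+\infty&\text{otherwise,}\end{cases}$$
$$H(x,y)=\min_{u,v\in V}\big(\ell(x,u)+d_V(u,v)+\ell(v,y)\big),\tag{4.3}$$
$$d_\varepsilon(x,y)=\min\{\ell(x,y),H(x,y)\}.\tag{4.4}$$
By Lemmas 6 and 7(iii), only $u\in V(x)$ and $v\in V(y)$ can give finite terms in (4.3).

**The triangle inequality.** There are three cases, up to symmetry.

First, $d_V(u,v)\le\ell(u,y)+\ell(y,v)$ for $u,v\in V$ and $y\in X$. Indeed, if the right side is finite, then $m(u,v)\le2r$, and we can use the short edge. It follows that
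$$H(x,z)\le H(x,y)+H(y,z).\tag{4.5}$$

Second, we claim that
$$d_\varepsilon(x,z)\le\ell(x,y)+\ell(y,z).\tag{4.6}$$
Assume the right side is finite. Then $m(x,z)\le2r$, and it suffices to prove $d_\varepsilon(x,z)\le(1+\varepsilon)m(x,z)$. This is clear if $m(x,z)\le r$. Otherwise choose $u,v\in V$ for $x,z$ as in Lemma 7(ii). They are joined by a short edge, and so
$$H(x,z)\le m(x,z)+(4+2\varepsilon)\frac{\varepsilon r}5\le(1+\varepsilon)m(x,z).$$

Third, let $u,v$ attain the minimum defining $H(y,z)$. Since $u\in V$, we have $H(x,u)\le\ell(x,u)$, so $d_\varepsilon(x,u)=H(x,u)$. By (4.6) and (4.5),
$$\begin{aligned}\ell(x,y)+H(y,z)&=\big[\ell(x,y)+\ell(y,u)\big]+\big[d_V(u,v)+\ell(v,z)\big]\\&\ge H(x,u)+H(u,z)\ge H(x,z).\end{aligned}$$

**Comparison with $h$.** We have $h_R\ge h$ in each gap. Together with Lemma 7(iii), this shows that every edge weight, and every value of $\ell$, is at least $e^{-3\varepsilon}$ times the hyperbolic distance between the endpoints. Hence $d_\varepsilon\ge e^{-3\varepsilon}h$.

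If $h(x,y)\le e^{-2\varepsilon}r$, then Lemma 7(i) gives $d_\varepsilon(x,y)\le\ell(x,y)\le e^{3\varepsilon}h(x,y)$. Subdividing a shortest geodesic and using the triangle inequality extends the bound $d_\varepsilon\le e^{3\varepsilon}h$ to all pairs. Since $d_\varepsilon$ is symmetric, it is a distance function with the stated bounds.

### 4.4. Reduction to a finite graph

Let $V_0$ consist of the points $v=v(a,b,j,l)\in V$ such that
$$\Big|\log\Big|\frac{v-a}{c-a}\Big|\Big|\le4N\quad\text{for some }c\in A'\setminus\{a\}.$$
The numbers $\sinh(j/N)$ are at least $1/N$ apart. So for fixed $a,b,c$, the index $j$ ranges over an explicit interval of at most $8N^2+1$ integers. Thus $|V_0|\le9n^3N^3$.

Let $v=v(a,b,j,l)\in V\setminus V_0$, and put $s=|v-a|$. Every $c\in A'$ satisfies either $|c-a|<se^{-4N}$ or $|c-a|>se^{4N}$. Take the first puncture of the former kind as centre. Then $v$ lies in a marked gap $R$ with this centre, and $\beta_R(v)\ge4N-1$. By (2.6),
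$$h(v,X\setminus T_R)\ge\log\frac{\kappa+4N-1}{\kappa+N}>1.$$

We claim that every edge at $v$ ends at a point $u\in T_R$ and has weight at least $e^{-3\varepsilon}h_R(u,v)$. For long edges this holds because tubes are disjoint. For a short edge we have $h(u,v)<1$, so a shortest geodesic from $v$ to $u$ stays in $T_R$. There $\lambda_R\le e^\varepsilon\lambda$ by Lemma 4. Hence
$$h_R(u,v)\le e^\varepsilon h(u,v)\le e^{3\varepsilon}m(u,v),$$
which proves the claim.

Suppose now that $v$ is an interior vertex of a path. By the claim and the triangle inequality for $h_R$, its two edges can be replaced by one long edge without increasing the total weight. Repeating this removes all interior vertices outside $V_0$.

Consequently, $d_\varepsilon(z,w)$ is the length of a shortest path from $z$ to $w$ in the following finite graph. Take the subgraph on $V_0\cup V(z)\cup V(w)$, and add two vertices $z,w$, joined to the other vertices and to each other with weights $\ell$. This graph has $O(n^3\varepsilon^{-6})$ explicitly listed vertices. By Lemma 5, each weight costs $(n/\varepsilon)^{O(1)}$ operations. Dijkstra's algorithm completes the computation. Theorem 1 is proved. ∎

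**Remark.** The dependence on $Q(A)$ cannot be removed for the distance of [SVZ] itself. Take $A=\{0,1,t,\infty\}$ with $t>0$ large. Near $-1$ and $-\sqrt t$, that distance has a density between $1/\delta$ and $2/\delta$. But $\delta\lambda\ge1/\kappa$ at $-1$, while $\delta\lambda\le\pi/\log t$ at $-\sqrt t$.

## 5. Proof of Theorem 2

The increasing function $\Phi(t)=\log(\sinh t/t)$ satisfies
$$\Phi(t)\ge\frac{t^2}{6+t}\qquad\text{for }0\le t\le3\text{ and for }t=4,\,6.\tag{5.1}$$
Indeed, the product formula for $\sinh$ and the inequality $\log(1+y)\ge y/(1+y/2)$ give
$$\Phi(t)=\sum_{j\ge1}\log\Big(1+\frac{t^2}{\pi^2j^2}\Big)\ge\frac{t^2}{6+3t^2/\pi^2}.$$
This covers $t\le3$. For the other two values, $\Phi(4)>1.9$ and $\Phi(6)>3.5$.

**(a)** By Möbius invariance assume $\infty\in\partial\Omega$. Let $B_3=\{a(z),b,\infty\}$, where $b$ attains $\beta(z)$. We add boundary points one at a time. Given $B_j$, put
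$$Y_j=\widehat{\mathbb C}\setminus B_j,\qquad g_j=\log\big(\lambda_\Omega(z)/\lambda_{Y_j}(z)\big)\ge0.$$
By (2.1) and (2.4), $g_3\le\log10.4<3$. If $Y_j=\Omega$ for some $j\le k$, there is nothing to prove.

Otherwise let $\pi_j:\mathbb D\to Y_j$ be a universal covering with $\pi_j(0)=z$. Choose a point $p$ of least modulus with $\pi_j(p)\notin\Omega$, and write $|p|=e^{-t_j}$. Then $\pi_j(p)\in\partial\Omega$. Put $B_{j+1}=B_j\cup\{\pi_j(p)\}$.

Since $\pi_j$ maps $\{|\zeta|<e^{-t_j}\}$ into $\Omega$, we have $g_j\le t_j$. On the other hand, $Y_{j+1}$ is covered by $\pi_j^{-1}(Y_{j+1})$, which is a subdomain of $\mathbb D\setminus\{p\}$. Hence
$$\frac{\lambda_{Y_{j+1}}(z)}{\lambda_{Y_j}(z)}\ge\frac{\lambda_{\mathbb D\setminus\{p\}}(0)}2=\frac{1-|p|^2}{2|p|\log(1/|p|)}=\frac{\sinh t_j}{t_j}.$$
With (5.1), this gives
$$g_{j+1}\le g_j-\Phi(t_j)\le g_j-\Phi(g_j)\le\frac{6g_j}{6+g_j}.\tag{5.2}$$
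By induction, $g_j\le6/(j-1)$. This proves the density estimate for $B=B_k$. Integration along curves gives the comparison of $h_\Omega$ with $h_{\Omega,k}$.

Next, $e^{-t_j}=\tanh\big(h_{Y_j}(z,Y_j\setminus\Omega)/2\big)$, so $t_j$ is nonincreasing in $j$. Sum the first inequality in (5.2) over $\lceil k/2\rceil+1\le j\le k$. This gives $\lfloor k/2\rfloor\,\Phi(t_k)\le6/\lceil k/2\rceil$. With $T=12/(k-1)$, we obtain from (5.1)
$$\Phi(t_k)\le\frac{24}{k^2-1}=\frac{T^2}{6+T}\le\Phi(T).$$
Hence $t_k\le T$.

Given $w\in\Omega$, write $w=\pi_k(\zeta)$ with $|\zeta|=\tanh(h_{Y_k}(z,w)/2)$. If $|\zeta|<e^{-T}$, the Schwarz–Pick lemma for $\pi_k:\{|\zeta|<e^{-T}\}\to\Omega$ gives $\tanh(h_\Omega(z,w)/2)\le e^T|\zeta|$. If $|\zeta|\ge e^{-T}$, this inequality is trivial.

**(b)** Let $f:\mathbb D\to\Omega$ be conformal with $f(0)=z$. Let $Y=\widehat{\mathbb C}\setminus B$, where $B\subset\partial\Omega$ and $3\le|B|\le k$. Let $\nu$ be the pullback of $\lambda_Y$ by $f$, so that $\Delta\log\nu=\nu^2$.

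For $0<s<1$, let $u(s)$ be the mean of $\log\nu$ on $|\zeta|=s$, and put
$$\alpha(s)=\frac1{2\pi}\iint_{|\zeta|<s}\nu^2,\qquad y(s)=s^2e^{2u(s)}.$$
By Gauss–Bonnet, $Y$ has area at most $2\pi(k-2)$. Since $f$ is injective, $\alpha\le k-2$.

Green's formula gives $su'=\alpha$, and Jensen's inequality gives $s\alpha'\ge y$. Therefore
$$sy'=2(1+\alpha)y\le2(1+\alpha)s\alpha'.$$
Dividing by $s$ and integrating from $0$, we find that $W:=\sqrt{1+y}\le1+\alpha\le k-1$. Consequently
$$s\frac d{ds}\log\frac{W-1}{W+1}=\frac{sy'}{yW}=\frac{2(1+\alpha)}W\ge2.$$
So $s^{-2}(W-1)/(W+1)$ is nondecreasing. Its limit at $0$ is $\nu(0)^2/4$. Letting $s\to1$ gives
$$\Big(\frac{\lambda_Y(z)}{\lambda_\Omega(z)}\Big)^2=\frac{\nu(0)^2}4\le\frac{k-2}k.$$
Since $\frac12\log\frac k{k-2}=\operatorname{artanh}\frac1{k-1}\ge\frac1{k-1}$, the first assertion follows.

By (a), there are finite sets $A\subset\partial\mathbb D$ for which $\lambda_X(0)$ is arbitrarily close to $\lambda_{\mathbb D}(0)=2$. For all of them, $\lambda_{X,k}(0)\le2\sqrt{(k-2)/k}$. Both densities are continuous, so $h_X(0,w)/h_{X,k}(0,w)$ tends to their ratio as $w\to0$. This proves the last assertion. ∎

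## 6. Proof of Theorem 3

We use two standard facts. First, primitive closed geodesics shorter than an absolute constant are simple and pairwise disjoint [Bu, Chapter 4]. Second, the expansion $16q+O(q^2)$ of the modular function gives
$$\frac1{|z|\lambda_{\mathbb C\setminus\{0,1\}}(z)}=\log(16|z|)+o(1)\qquad(z\to\infty).\tag{6.1}$$

### The upper bound

Let $\gamma$ be a shortest closed geodesic, of sufficiently small length. It is simple, and it splits $A$ into two sets with at least two points each. Choose a quadruple attaining the minimum in (1.1) for this partition. Normalize it by a Möbius map to $(a,a',b,b')=(0,1,t,\infty)$. Then $L:=\log^+|t|\le Q(A)$.

Put $Y=\mathbb C\setminus\{0,1,t\}\supset X$, $x=\log|z|$ and $\Lambda=|z|\lambda_Y$. By (2.1),
$$\Lambda\ge1/(\kappa+\min\{|x|,|x-L|\}).\tag{6.2}$$
The curve $\gamma$ meets the ray $(1,\infty)$ and the segment from $0$ to $t$, so it meets $\{0\le x\le L\}$. If its length is less than $1/(\kappa+1)$, then (6.2) confines it to $\{-1<x<L+1\}$. It winds around $0$, so
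$$\operatorname{sys}X\ge2\pi\inf_{-1<x<L+1}\Lambda\ge\frac{2\pi}{\kappa+1+L}.\tag{6.3}$$
In particular, $L$ and $Q(A)$ tend to infinity uniformly as $\operatorname{sys}X\to0$.

Fix $0<\eta<1$. Choose $s\ge1$ so that the error in (6.1) is at most $\eta/4$ in absolute value on $|z|=e^s$. Put $c=\log16+\eta/2$. As $L\to\infty$, the function (2.5) satisfies
$$1/\sigma_c(s)=1/\sigma_c(L-s)\to s+c.$$
So for large $L$ we have $\Lambda\ge\sigma_c$ on the circle $x=s$. The automorphism $z\mapsto t/z$ of $Y$ gives the same inequality on $x=L-s$. By the comparison principle,
$$\Lambda\ge\sigma_c\ge\pi/(L+2c)\qquad(s\le x\le L-s).$$
On the rest of $\{-1<x<L+1\}$, (6.2) gives $\Lambda\ge1/(\kappa+s)\ge\pi/(L+2c)$ for large $L$. Now (6.3) yields
$$M(X)\le L+2c\le Q(A)+\log256+\eta.$$

### The lower bound

Let $Q=Q(A)$, which is large, and put $q=e^{-Q/2}$. Take a partition attaining $Q$, normalized so that $0\in A_1$ and $\infty\in A_2$. By (1.1), $|b|\ge e^Q|a|$ for all $a\in A_1$ and $b\in A_2$. After a dilation, the convex hulls
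$$K_1=\operatorname{conv}A_1,\qquad K_2=\operatorname{conv}\{1/b:b\in A_2\}$$
therefore both lie in $\{|z|\le q\}$. Let $D_i=\operatorname{diam}K_i$. The modulus of the cross ratio in (1.1) equals
$$\frac{|1-a/b|\,|1-a'/b'|}{|a-a'|\,|1/b-1/b'|}.\tag{6.4}$$
Choosing pairs that realize the two diameters, we get $e^Q\le(1+q^2)^2/(D_1D_2)$.

Let $\varphi_i:\{|\zeta|>c_i\}\to\mathbb C\setminus K_i$ be the conformal map with $\varphi_i(\zeta)=\zeta+O(1)$ at infinity. The maximum principle for $(\varphi_i(\zeta)-\varphi_i(-\zeta))/\zeta$ gives the classical bound $c_i\le D_i/2\le q$. A second application gives $|\varphi_i(\zeta)-\zeta|\le2q$. So $\varphi_i$ maps $\{c_i<|\zeta|<1-2q\}$ onto an essential subring of $\mathbb D\setminus K_i$.

Normalize moduli so that $\{r_1<|z|<r_2\}$ has modulus $\log(r_2/r_1)$. The unit circle splits the ring
$$R=\widehat{\mathbb C}\setminus\big(K_1\cup\{1/z:z\in K_2\}\big)\subset X$$
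into conformal copies of $\mathbb D\setminus K_1$ and $\mathbb D\setminus K_2$. By superadditivity of the modulus,
$$\operatorname{mod}R\ge\log\frac{(1-2q)^2}{c_1c_2}\ge Q+\log4+2\log\frac{1-2q}{1+q^2}.$$
The core curve of $R$ has length at most $2\pi^2/\operatorname{mod}R$ in $X$. It has at least two punctures on each side, so it is homotopic to a closed geodesic. Hence $M(X)\ge\operatorname{mod}R$. Since $q\to0$ as $\operatorname{sys}X\to0$, the lower bound follows.

### Sharpness of $\log256$

Take $A=\{0,1,t,\infty\}$ with $t=e^L\to+\infty$, so that $X=Y$. Inspection of the three partitions gives $Q(A)\le L$. By (2.3), $\lambda_Y\to\lambda_{\mathbb C\setminus\{0,1\}}$ uniformly on $|z|=e^s$, where $s$ is as above.

Now put $c=\log16-\eta/2$. For large $L$ we have $\Lambda\le\sigma_c$ on the circles $x=s$ and $x=L-s$, and hence between them. The circle $x=L/2$ therefore has length at most $2\pi^2/(L+2c)$. Thus $\operatorname{sys}X\to0$, and
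$$M(X)\ge L+2c\ge Q(A)+\log256-\eta.$$

### Sharpness of $\log4$

For large $L$ and an integer $p\ge1$, take
$$A=\{0,\infty\}\cup\{z:z^p=1\}\cup\{z:z^p=e^{pL}\}.$$
The annulus $\{1<|z|<e^L\}$ shows that $\operatorname{sys}X\le2\pi^2/L$. For the partition it defines, (6.4) gives
$$Q(A)\ge L-\log4+2\log(1-e^{-L}).$$

The map $z\mapsto z^p$ is a covering of $Y=\mathbb C\setminus\{0,1,e^{pL}\}$ by $X$. Any two distinct simple closed geodesics of a four-punctured sphere intersect. So $Y$ has exactly one short primitive closed geodesic $\gamma$, the one homotopic to $|z|=e^{pL/2}$.

A shortest closed geodesic of $X$ projects to a nonzero power of $\gamma$. The winding number of the projection about $0$ is divisible by $p$. Hence $\operatorname{sys}X\ge p\operatorname{sys}Y$. By the upper bound already proved, and since $\log256<6$,
$$M(X)\le M(Y)/p\le L+6/p.$$
Thus
$$M(X)-Q(A)\le\log4+6/p-2\log(1-e^{-L}).$$
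Letting $L$ and $p$ tend to infinity completes the proof. ∎
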